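\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cN{{\mathcal N}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\cE{{\mathcal E}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\eps{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Derivative NLS on the half line: a short proof]{A short proof of
local wellposedness for the derivative NLS equation on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erdo\u{g}an, G\"urel and Tzirakis
that the derivative nonlinear Schr\"odinger equation and all of its gauged
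forms are locally wellposed in $H^s(\R^+)$ for $\frac12<s<\frac52$,
$s\neq\frac32$. We measure regularity in the time variable. The nonlinear
estimate then becomes H\"older's inequality, and one contraction produces the
solution for data of any size. Restricted norm spaces, the nonlinear gauge
transformation and nonlinear smoothing are not used. The proof allows
arbitrary complex coefficients in the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem on the half line for the derivative
nonlinear Schr\"odinger (DNLS) equation
\be\label{dnls}
iq_t+q_{xx}=i(|q|^2q)_x,
\ee
a model for Alfv\'en waves in a magnetized plasma \cite{mj}. We treat it as
one member of the family
\be\label{ibvp}\left\{\begin{array}{l}
iu_t+u_{xx}=\cN(u):=c_1|u|^2u_x+c_2u^2\overline u_x+c_3|u|^4u,
\quad x,t\in\R^+,\\
u(x,0)=g(x),\quad u(0,t)=h(t),
\end{array}\right.
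\ee
where $c_1,c_2,c_3\in\C$. The choice
\be\label{alpha}
c_1=i(2\alpha+2),\quad c_2=i(2\alpha+1),\quad
c_3=-\tfrac\alpha2(2\alpha+1),\qquad \alpha\in\R,
\ee
gives the equation satisfied by $u=q\exp(-i\alpha\int_x^\infty|q|^2dy)$. In
particular $\alpha=0$ is \eqref{dnls}.

On $\R$, Hayashi and Ozawa \cite{ho1} solved \eqref{dnls} in $H^1$ by a gauge
transformation. Takaoka \cite{tak} combined the gauge with $X^{s,b}$ spaces
to reach $s\geq\frac12$, and below this index the solution map is not
uniformly continuous \cite{bl}. Unconditional uniqueness on $\R$ has been
proved by normal forms, see \cite{my,kis}. For small data the gauge can be
replaced by local smoothing and maximal function estimates. This method is due
to Kenig, Ponce and Vega \cite{kpv93}, and Pornnopparath \cite{por} carried it
down to $H^{\frac12}(\R)$.

On the half line, smooth solutions of \eqref{dnls} were studied by Lenells
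\cite{len} using integrability. The low regularity theory is due to
Erdo\u{g}an, G\"urel and Tzirakis \cite{egt}, who built on
\cite{ck,hol,bsz,et}. They first treat $\alpha=-1$, by four multilinear
estimates in $X^{s,b}$ spaces with $b<\frac12$. They pass to other values of
$\alpha$ through the gauge. This makes the boundary condition nonlocal and
calls for a second fixed point argument. For uniqueness they use a nonlinear
smoothing theorem and approximation by regular solutions. Our aim is to prove
their wellposedness theorem without any of these steps.

\begin{definition}\label{def:sol}
For $s>\frac12$ and $T>0$ let
$$
Z^s_T=C^0\big([0,T];H^s(\R^+)\big)\cap
C^0\big([0,\infty);H^{\frac{2s+1}4}(0,T)\big),
$$
where $C^0$ denotes bounded continuous functions with the supremum norm. A
solution of \eqref{ibvp} in $Z^s_T$ is an element of this space which
satisfies the equation in the sense of distributions on
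$(0,\infty)\times(0,T)$, and the initial and boundary conditions pointwise.
\end{definition}

\begin{theorem}\label{thm:local}
Let $s\in(\frac12,\frac52)$, $s\neq\frac32$, and $c_1,c_2,c_3\in\C$. For
every $M_0>0$ there is $T>0$ for which the following hold.\\
i) If $\|g\|_{H^s(\R^+)}+\|h\|_{H^{\frac{2s+1}4}(\R^+)}\leq M_0$ and
$g(0)=h(0)$, then \eqref{ibvp} has a solution $u\in Z^s_T$.\\
ii) The map $(g,h)\mapsto u$ is Lipschitz from this set of data to $Z^s_T$.\\
iii) For any $T'>0$, two solutions in $Z^s_{T'}$ with the same data are equal.
\end{theorem}

\begin{rmk}
With the coefficients \eqref{alpha} this is Theorem 1.2 of \cite{egt}. There
the solution is written as a function of $x\in\R$. To put it in that form,
apply the extension operator
$$
\cE u(x)=6u(-x)-8u(-2x)+3u(-3x),\quad x<0,
$$
which is bounded from $H^s(\R^+)$ to $H^s(\R)$ for $0\leq s\leq3$ and preserves
$C^0_xH^{\frac{2s+1}4}_t$. The smoothing and global results of \cite{egt} are
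separate statements, and we do not consider them.
\end{rmk}

The proof has three parts. The first is the choice of norms. Let
$\sigma=\frac{2s-1}4$. A linear solution with $H^s$ data satisfies
$$
u_x\in L^\infty_xH^\sigma_t\qquad\text{and}\qquad
u\in L^2_x(B^\sigma_{\infty,2})_t,
$$
by local smoothing and by the maximal function estimate respectively. Elements
of $B^\sigma_{\infty,2}$ multiply $H^\sigma$, so H\"older's inequality in $x$
puts $\cN(u)$ in $L^1_xH^\sigma_t$. This is precisely the class of forcing
terms which returns the two bounds. Since the norms are local in $x$, the
boundary does not enter the nonlinear estimate.

The second part deals with large data. Rescaling makes the data small except
for the $L^2$ norm of their low frequency part $\varphi$. We therefore move
$c_1|\varphi|^2u_x+c_2\varphi^2\overline u_x$ into the linear operator. The
first of these terms is removed by an integrating factor which does not depend
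on time and equals $1$ at the boundary. The second is not small, but its second
iterate is: conjugation reverses the sign of the time frequency, and for one of
the two signs the Green function decays exponentially. The third part is
uniqueness. A continuity argument in $x$ shows that every solution in $Z^s_T$,
once rescaled, lies in the set on which our map is a contraction.

Several of these ideas are borrowed. Rescaling and then freezing the low
frequencies is the scheme of Bejenaru and Tataru \cite{bt}, who applied it to
quadratic derivative nonlinearities on $\R^n$, $n\geq2$, in wave packet spaces;
see also \cite{kpv98}. Integrating factors for first order terms in one
dimension appear in \cite{ho2}. The operator $S$ below is the boundary forcing
operator of Colliander and Kenig \cite{ck} and Holmer \cite{hol}, and the use
of the Laplace transform follows Bona, Sun and Zhang \cite{bsz}. The reduction
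of an $L^1_x$ forcing term to a point source is used in \cite{bikt,por}. What
we add is the Besov norm in time, the two-step inversion of the frozen
operator, and the uniqueness argument. All the dispersive estimates that we
need are proved here.

In Section~\ref{sec:notion} we introduce the function spaces and the linear
solution operators. Section~\ref{sec:apriori} contains the linear and nonlinear
estimates, and Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}.
Two elementary lemmas are left to the Appendix.

\subsection{Notation}
We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)dx$,
$\la\xi\ra=(1+\xi^2)^{1/2}$, and
$$
L=i\partial_t+\partial_x^2,\qquad I=[0,1],\qquad
\sigma=\tfrac{2s-1}4,\qquad r=\sigma+\tfrac12=\tfrac{2s+1}4.
$$
Sobolev spaces on intervals carry the restriction norm. In mixed norms
$x\in\R^+$ and $t\in I$ unless we say otherwise. The letter $N$ runs over
$1,2,4,\dots$. Implicit constants may depend on $s$ and the $c_j$, and
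$\les_M$ indicates an additional dependence on $M$.

\section{Notion of a solution}\label{sec:notion}

From now on $s\in(\frac12,\frac52)$ and $s\neq\frac32$, so that
$\sigma\in(0,1)$ and $\sigma\neq\frac12$. We use two standard properties of
Sobolev spaces in one dimension; for the second see \cite[Chapter 1]{lm}.

(F1) If $\rho>\frac12$, multiplication is bounded from
$H^\rho\times H^{\rho'}$ to $H^{\rho'}$ for $|\rho'|\leq\rho$. Hence
$\cN:H^\rho\to H^{\rho-1}$ is Lipschitz on bounded sets. This gives the meaning
of $\cN(u)$ in Definition~\ref{def:sol}. When $u_x\in L^2_{loc}$ it agrees with
the pointwise product.

(F2) If $|\rho|<\frac12$, multiplication by the characteristic function of an
interval is bounded on $H^\rho(\R)$, uniformly in the interval. If
$\frac12<\rho<\frac32$, multiplication by $\chi_{(0,\infty)}$ is bounded on
$\{f\in H^\rho(\R):f(0)=0\}$.

Put $H^\rho_*=H^\rho(I)$ for $0\leq\rho<\frac12$, and
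$H^\rho_*=\{f\in H^\rho(I):f(0)=0\}$ for $\frac12<\rho<\frac32$. By (F2) there
is a bounded linear operator which extends each $f\in H^\rho_*$ to a function
in $H^\rho(\R)$ supported in $[0,2]$.

Let $\Delta_\theta f(t)=f(t+\theta)-f(t)$, and let $A=B^\sigma_{\infty,2}(I)$
be the Banach space of continuous functions on $I$ with finite norm
$$
\|f\|_A=\|f\|_{L^\infty(I)}+\Big(\int_0^1
\|\Delta_\theta f\|^2_{L^\infty(0,1-\theta)}
\frac{d\theta}{\theta^{1+2\sigma}}\Big)^{1/2}.
$$
The same expression with $L^2$ in place of $L^\infty$ is an equivalent norm on
$H^\sigma(I)$. The identity
$\Delta_\theta(f_1f_2)=f_1(\cdot+\theta)\Delta_\theta f_2+f_2\Delta_\theta f_1$
therefore gives
\be\label{prod}
\|f_1f_2\|_A\les\|f_1\|_A\|f_2\|_A,\qquad
\|f_1f_2\|_{H^\sigma}\les\|f_1\|_A\|f_2\|_{H^\sigma}.
\ee
Moreover $H^r(I)\subset A\subset H^\sigma(I)$, see Lemma~\ref{lem:dyadic}.

We will solve the equation in the Banach space $X$ of functions
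$u\in C^0_xH^r_t$ with finite norm
$$
\|u\|_X=\|u\|_{L^2_xA}+[u],\qquad
[u]:=\|u\|_{L^\infty_xH^r_t}+\|u_x\|_{L^\infty_xH^\sigma_t}.
$$
The forcing terms will belong to $Y=L^1_xH^\sigma_t$. We also set
$$
X_*=\{w\in X: w(x,0)=0,\ w(0,t)=0\},\qquad Y_*=L^1_xH^\sigma_*.
$$
When $\sigma>\frac12$, evaluation at $t=0$ is bounded on $H^\sigma(I)$ and
commutes with $\partial_x$. Thus in all cases $w,w_x\in L^\infty_xH^\sigma_*$
for $w\in X_*$. Regularity in $x$ plays no part in the iteration. We recover it
afterwards from the norm
$$
\|u\|_V=\left\{\begin{array}{ll}
\|u\|_{C^0_tH^s_x},& s<\frac32,\\
\|u\|_{C^0_tH^{s-1}_x}+\|u_t\|_{C^0_tH^{s-2}_x},& s>\frac32.
\end{array}\right.
$$

For $f\in e^tH^\rho(\R)$ let $\widetilde f(\tau)$ be the Fourier transform of
$e^{-t}f$. Then
$$
\widetilde{Lw}=\widetilde w_{xx}-k^2\widetilde w,\qquad
k=k(\tau)=\sqrt{\tau-i},\quad \Re k>0,\quad |k|=\la\tau\ra^{1/2}.
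$$
It is convenient to parametrize $k$ by $\xi=-\Im k\in(0,\infty)$:
\be\label{param}
k=\frac1{2\xi}-i\xi,\qquad \tau=\omega(\xi):=\frac1{4\xi^2}-\xi^2.
\ee
Since $\omega$ is decreasing and $\omega(1)=-\frac34$, we have
\be\label{elliptic}
\Re k\geq\tfrac12\quad\text{for }\tau\geq-\tfrac34.
\ee
Define the operators $B$, $S$ and $\cR$ by
\begin{align}
\widetilde{Bh}(x,\tau)&=e^{-kx}\,\widetilde h(\tau),\qquad
\widetilde{Sf}(x,\tau)=-\frac{e^{-k|x|}}{2k}\widetilde f(\tau),\nonumber\\
\widetilde{\cR F}(x,\tau)&=-\int_0^\infty
\frac{e^{-k|x-y|}-e^{-k(x+y)}}{2k}\,\widetilde F(y,\tau)\,dy,\label{green}
\end{align}
where $x\geq0$ for $B$ and $\cR$, and $x\in\R$ for $S$. On $x>0$ we have
$LBh=0$ and $L\cR F=F$, and on $x=0$ we have $Bh=h$ and $\cR F=0$.

The multipliers $k^{\pm1}$ and $e^{-kx}$, $x\geq0$, are holomorphic and
polynomially bounded on $\Im\tau\leq0$. By the Paley--Wiener theorem they are
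causal: if a function vanishes for $t<t_0$, then so does its image. We may
therefore apply these multipliers, and the three operators, to elements of
$H^\rho_*$ or $Y_*$. We take an extension which vanishes for $t<0$, apply the
operator, and restrict to $I$. The result does not depend on the extension, and
$Bh$, $Sf$ and $\cR F$ vanish at $t=0$.

\section{A priori estimates}\label{sec:apriori}

\subsection{Estimates for the linear terms}
The only oscillatory integrals in the paper occur in the following maximal
function estimate. Its first part is known, see e.g.\ \cite{por}, and the
second part has the same proof.

\begin{lemma}\label{lem:max}
If $\psi\in L^2$ is supported in $[-2N,2N]$, then
\be\label{maxa}
\Big\|\int e^{ix\xi-it\xi^2}\psi(\xi)d\xi\Big\|_{L^2_xL^\infty_t}
\les N^{\frac12}\|\psi\|_{L^2}.
\ee
If $\psi\in L^2$ is supported in $[N,2N]$, then
\be\label{maxb}
\Big\|\int e^{ix\xi+it\omega(\xi)}e^{-\frac{x}{2\xi}}\psi(\xi)d\xi
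\Big\|_{L^2_xL^\infty_t}\les N^{\frac12}\|\psi\|_{L^2}.
\ee
\end{lemma}

\begin{proof}
By the $TT^*$ argument and Young's inequality, it is enough to bound the kernel
$$
J=\int e^{iz\xi+it\Omega(\xi)}m(\xi)d\xi,\qquad z=x-y,\quad |t|\leq1,
$$
by a function of $z$ whose $L^1$ norm is $O(N)$. For \eqref{maxa},
$\Omega=-\xi^2$ and $m=\eta(\xi/N)^2$, where $\eta\in C_c^\infty(-3,3)$ is real
and equals $1$ on $[-2,2]$. For \eqref{maxb}, $\Omega=\omega$ and
$m=e^{-(x+y)/(2\xi)}\chi_{[N,2N]}$. In both cases $|\Omega'|\leq6N$ and
$\Omega''\leq-\frac12$ on the interval of integration.

Let $|m|_*$ be the supremum of $|m|$ plus its total variation. We apply van der
Corput's lemma \cite[Chapter VIII, \S1.2]{stein}. If $|z|\geq12N|t|$, the
derivative of the phase is monotone and at least $|z|/2$ in size, so
$|J|\les\min(N,|z|^{-1})|m|_*$. If $|z|<12N|t|$, the second derivative gives
$|J|\les|t|^{-1/2}|m|_*$. In either case
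$$
|J|\les N^{\frac12}|z|^{-\frac12}|m|_*.
$$
For \eqref{maxb} we have $|m|_*\les e^{-|z|/(4N)}$, and we are done. For
\eqref{maxa} we have $|m|_*\les1$, which suffices when $|z|\leq12N$. When
$|z|>12N$, two integrations by parts give $|J|\les N^{-1}z^{-2}$.
\end{proof}

\begin{proposition}\label{prop:lin}
For $g\in H^s(\R)$, $h\in H^r_*$ and $F\in Y_*$ we have
\begin{align}
\|e^{it\partial_x^2}g\|_X+\|e^{it\partial_x^2}g\|_V&\les\|g\|_{H^s},
\label{free}\\
\|Bh\|_X+\|Bh\|_V&\les\|h\|_{H^r},\label{bdry}\\
\|\cR F\|_X+\|\cR F\|_V&\les\|F\|_Y.\label{duh}
\end{align}
Moreover, $\cR F$ is the only $w\in X_*$ with $Lw=F$.
\end{proposition}

\begin{proof}
{\it The free solution.} The bound in $V$ is clear. The bound for $[\,\cdot\,]$
is Kato smoothing \cite{kpv91}. Indeed, the frequencies $|\xi|\leq1$ contribute
a function all of whose derivatives are $O(\|g\|_{L^2})$. On each of the sets
$\pm\xi>1$, substitute $\tau=-\xi^2$ and use Plancherel's theorem in $t$. The
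squares of both norms in $[\,\cdot\,]$ are then bounded by
$\int|\xi|^{2s}|\widehat g|^2d\xi$, because $4r-1=4\sigma+1=2s$. Continuity in
$x$ follows by dominated convergence, here and below.

Next write $g=\sum g_N$, where $\widehat g_N$ is the restriction of
$\widehat g$ to $N\leq|\xi|<2N$, or to $|\xi|<2$ if $N=1$. Apply \eqref{maxa}
to $\widehat g_N$ and to $N^{-2}\xi^2\widehat g_N$. By Lemma~\ref{lem:dyadic},
$$
\|e^{it\partial_x^2}g\|_{L^2_xA}^2\les\sum_NN^{4\sigma+1}\|g_N\|_{L^2}^2
\les\|g\|_{H^s}^2.
$$

{\it The bound for $Bh$ in $X$.} Since $|e^{-kx}|\leq1$ and
$|k|=\la\tau\ra^{1/2}$, we have $[Bh]\les\|h\|_{H^r}$. By \eqref{elliptic}, the
part of $Bh(x,\cdot)$ coming from $\tau\geq-\frac34$ has norm
$O(e^{-x/2}\|h\|_{H^r})$ in $H^r(I)\subset A$, and this is square integrable in
$x$. By \eqref{param}, the remaining part is
$$
\frac{e^t}{2\pi}\sum_N\int e^{ix\xi+it\omega(\xi)}e^{-\frac x{2\xi}}
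\psi_N(\xi)d\xi,\qquad
\psi_N=\chi_{[N,2N)}\,|\omega'|\,\widetilde h\circ\omega.
$$
On $[N,2N]$ we have $|\omega|\approx N^2$ and $|\omega'|\approx N$. By
\eqref{maxb} and Lemma~\ref{lem:dyadic}, the square of the $L^2_xA$ norm of
this part is at most a constant times
$$
\sum_NN^{4\sigma+1}\|\psi_N\|_{L^2}^2\les
\sum_NN^{4\sigma+2}\int_{\omega([N,2N])}|\widetilde h|^2d\tau
\les\|h\|^2_{H^r}.
$$

{\it The point source.} We claim that if $|\rho|<\frac12$ and $f$ is supported
in a fixed bounded interval, then
\be\label{trace}
\|Sf\|_{C^0(I;H^{2\rho+\frac12}(\R))}\les\|f\|_{H^\rho(\R)}.
\ee
By density we may take $f$ smooth. The Fourier transform of $\widetilde{Sf}$ in
$x$ is $-\widetilde f(\tau)/(\tau+\xi^2-i)$. Hence the Fourier transform of
$Sf(\cdot,t)$ is
$$
-i\int_{-\infty}^te^{-i(t-t')\xi^2}f(t')dt'
=-ie^{-it\xi^2}\widehat{f^t}(-\xi^2),\qquad f^t:=\chi_{(-\infty,t)}f.
$$
The substitution $\tau=-\xi^2$ gives
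$$
\int\la\xi\ra^{4\rho+1}|\widehat{f^t}(-\xi^2)|^2d\xi\les
\sup_{|\tau|\leq1}|\widehat{f^t}(\tau)|^2+\|f^t\|^2_{H^\rho}
\les\|f^t\|_{H^\rho}^2,
$$
where the last step uses the bounded support. Now (F2) and the continuity of
$t\mapsto f^t\in H^\rho$ give \eqref{trace}.

If $s<\frac32$, use \eqref{trace} with $\rho=\sigma$. If $s>\frac32$, use it
for $f$ with $\rho=\sigma-\frac12$ and for $f'$ with $\rho=\sigma-1$. This
bounds $Sf$ in $V$. Also $Sf(x,\cdot)=Bh(|x|,\cdot)$ when
$\widetilde f=-2k\widetilde h$, and this relation is an isomorphism between
$f\in H^\sigma_*$ and $h\in H^r_*$. We obtain both \eqref{bdry} and
\be\label{point}
\|Sf\|_X+\|Sf\|_V\les\|f\|_{H^\sigma},\qquad f\in H^\sigma_*,
\ee
with the norms in \eqref{point} taken over $x\in\R$.

{\it The forcing term.} With $F_y=F(y,\cdot)$, formula \eqref{green} reads
$$
\cR F(x,t)=\int_0^\infty\big(SF_y(x-y,t)-SF_y(x+y,t)\big)dy.
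$$
The norms in \eqref{point} are invariant under translation in $x$, so
\eqref{duh} follows from Minkowski's inequality.

Finally, suppose that $w\in X_*$ and $Lw=0$. Then
$\iint(iw\phi_t+w_x\phi_x)\,dxdt=0$ for test functions $\phi$ supported in
$(0,\infty)\times(0,1)$. Since $w_x\in L^\infty_xL^2_t$, a cutoff at $x=0$
extends this to test functions which merely vanish at $x=0$. As $w(0,t)=0$, the
odd extension of $w$ therefore solves the free equation on $\R\times(0,1)$. It
lies in $C^0_tL^2_x$ and vanishes at $t=0$, so it is zero.
\end{proof}

We now add the frozen first order terms. Let $0<\eps\leq1\leq M$, and let
$\varphi=\varphi(x)$ satisfy
\be\label{phi}
\|\varphi\|_{L^2(\R)}\leq M,\qquad
\|\varphi\|_{L^\infty(\R)}+\|\varphi'\|_{H^4(\R)}\leq\eps.
\ee
As a function of $(x,t)$ it obeys $\|\varphi\|_X\les M$ and
$[\varphi]\les\eps$. Put
$$
\cA w=aw_x+b\overline w_x,\qquad a=c_1|\varphi|^2,\quad b=c_2\varphi^2.
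$$
This real linear operator maps $X$ to $Y$, and $X_*$ to $Y_*$, with norm
$O(M^2)$.

\begin{proposition}\label{prop:frozen}
Assume \eqref{phi}, with $\eps$ sufficiently small depending on $M$. For each
$G\in Y_*$ there is exactly one $w\in X_*$ with $(L-\cA)w=G$, and
$\|w\|_X\les_M\|G\|_Y$.
\end{proposition}

\begin{proof}
Let $E(x)=\exp(\frac12\int_0^xa)$. Multiplication by $E^{\pm1}$ is bounded on
$X_*$ and $Y_*$, with a norm depending only on $M$. The substitution $w=Ez$
turns the equation into
$$
Lz=\beta\overline z_x+d_1z+d_2\overline z+E^{-1}G,
$$
where $\beta=b\overline E/E$, $d_1=\frac14a^2-\frac12a'$ and
$d_2=\frac12\overline a\beta$. By \eqref{phi},
$$
\|\beta\|_{L^1}\les_M1,\qquad
\|\beta\|_{L^\infty}+\|d_1\|_{L^1}+\|d_2\|_{L^1}\les_M\eps.
$$
By Proposition~\ref{prop:lin}, the solutions $z\in X_*$ are exactly the
functions $z=\cR F$ for which $F\in Y_*$ and $(1-K-K_1)F=E^{-1}G$, where
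$$
KF=\beta\,\overline{\partial_x\cR F},\qquad
K_1F=d_1\cR F+d_2\overline{\cR F}.
$$
On $Y_*$ we have $\|K\|\les_M1$ and $\|K_1\|\les_M\eps$. We claim that
\be\label{square}
\|K^2\|\les\|\beta\|_{L^1}\|\beta\|_{L^\infty}.
\ee
Granting this, $Q=K+K_1$ satisfies $\|Q^2\|\les_M\eps$. For small $\eps$ the
operator $1-Q$ then has the inverse $(1+Q)\sum_{n\geq0}Q^{2n}$, and the
proposition follows.

By causality it suffices to prove \eqref{square} for functions defined for all
$t\in\R$, in the norm
$\int_0^\infty\|\la\tau\ra^\sigma\widetilde F(x,\tau)\|_{L^2_\tau}dx$. From
\eqref{green},
$$
|\widetilde{\partial_x\cR F}(x,\tau)|\leq
\int_0^\infty e^{-|x-y|\Re k}\,|\widetilde F(y,\tau)|\,dy.
$$
Let $P_\pm$ restrict $\widetilde F$ to $\pm\tau>0$. Bounding the exponential by
$1$ gives $\|K\|\leq\|\beta\|_{L^1}$. For $\tau>0$ it is at most $e^{-|x-y|/2}$
by \eqref{elliptic}, which gives $\|KP_+\|\leq4\|\beta\|_{L^\infty}$. Complex
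conjugation reverses the sign of $\tau$, while $\beta$ does not depend on $t$.
Therefore $KP_-=P_+KP_-$, and
$$
K^2=K(KP_+)+(KP_+)KP_-.
$$
Each term contains the factor $KP_+$, and \eqref{square} follows.
\end{proof}

\subsection{Estimates for the nonlinear terms}
By \eqref{prod}, the embedding $H^r\subset A$ and H\"older's inequality in $x$,
\be\label{holder}
\begin{aligned}
\|u_1u_2\,\partial_xu_3\|_Y&\les\|u_1\|_{L^2_xA}\|u_2\|_{L^2_xA}[u_3],\\
\|u_1u_2u_3u_4u_5\|_Y&\les\|u_1\|_{L^2_xA}\|u_2\|_{L^2_xA}[u_3][u_4][u_5].
\end{aligned}
\ee
Any of the factors may be conjugated, and $x$ may be restricted to an interval.
No other multilinear estimate is needed.

\begin{proposition}\label{prop:nonlin}
Assume \eqref{phi} and $\eps\leq\delta\leq1$. If $\|u_j-\varphi\|_X\leq\delta$
for $j=1,2$, then $\|\cN(u_j)\|_Y\les_M\delta$ and
$$
\|\cN(u_1)-\cN(u_2)-\cA(u_1-u_2)\|_Y\les_M\delta\|u_1-u_2\|_X.
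$$
\end{proposition}

\begin{proof}
We have $\|u_j\|_X\les M$ and $[u_j]\les\delta$, so the first bound is
immediate from \eqref{holder}. Let $w=u_1-u_2$. The coefficient of $c_1$ in the
second expression is
$$
(|u_1|^2-|\varphi|^2)w_x+(|u_1|^2-|u_2|^2)\partial_xu_2.
$$
By \eqref{holder}, the first term is $O(M\|u_1-\varphi\|_X[w])$ and the second
is $O(M\|w\|_X[u_2])$. The coefficient of $c_2$ is handled in the same way. The
quintic difference is a sum of products of $w$ and four of the $u_j$, up to
conjugation, and is $O(M\delta^3\|w\|_X)$.
\end{proof}

\section{Local theory: The proof of Theorem~\ref{thm:local}}\label{sec:local}

We first solve the problem on $I$ for data close to $\varphi$. Assume
\eqref{phi}, and let $g\in H^s(\R)$ and $h\in H^r(I)$ satisfy
\be\label{data}
\|g-\varphi\|_{H^s(\R)}+\|h\|_{H^r(I)}\leq\eps,\qquad g(0)=h(0).
\ee

\begin{proposition}\label{prop:unit}
For each $M\geq1$ there are $\delta,\eps_1>0$ with the following property. If
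\eqref{phi} and \eqref{data} hold with $\eps\leq\eps_1$, then \eqref{ibvp} has
exactly one solution $u\in X$ with $\|u-\varphi\|_X\leq\delta$. It satisfies
$\|u\|_{Z^s_1}\les_M1$. For fixed $\varphi$, the map $(g,h)\mapsto u\in Z^s_1$
is Lipschitz, with a constant depending only on $M$.
\end{proposition}

\begin{proof}
{\it Removing the data.} When $s>\frac32$, elements of $Y_*$ vanish at $t=0$,
so we have to subtract the initial value of the nonlinearity. Define $f$ and a
bounded projection $\Pi:Y\to Y_*$ by
$$
\begin{array}{lll}
f=0,&\Pi F=F,&\text{if } s<\frac32,\\[2pt]
f=\cN(g),\quad&\Pi F=F-e^{it}F|_{t=0},\quad&\text{if } s>\frac32.
\end{array}
$$
Then $\Pi\cN(u)=\cN(u)-e^{it}f$ for every $u\in X$ with initial value $g$. If
$s>\frac32$, we have $\|g\|_{H^s}\les M$ and
$\|g\|_{L^\infty}+\|g'\|_{H^{1/2}}\les\eps$, so that
$\|f\|_{H^{1/2}}\les_M\eps$. In both cases, therefore,
$p=(\partial_x^2-1)^{-1}f$ satisfies $\|p\|_{H^{5/2}}\les_M\eps$. By (F1) it is
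a Lipschitz function of $g$. Set
$$
v^0=e^{it\partial_x^2}(g-p)+e^{it}p,\qquad v=v^0+B\big(h-v^0(0,\cdot)\big).
$$
The argument of $B$ lies in $H^r_*$ because $g(0)=h(0)$. The function $v$ has
the data $(g,h)$ and solves $Lv=e^{it}f$. Furthermore,
$$
v^0-\varphi=e^{it\partial_x^2}(g-\varphi-p)+e^{it}p
+i\int_0^te^{it'\partial_x^2}\varphi''dt',
$$
and integration in $t$ is bounded on $X$. Hence \eqref{free} gives
$\|v^0-\varphi\|_X\les_M\eps$. In particular
$\|v^0(0,\cdot)\|_{H^r}\les_M\eps$, and \eqref{bdry} yields
\be\label{v}
\|v-\varphi\|_X\leq C_0\eps,\qquad C_0=C_0(M)\geq1.
\ee
The same estimates show that $v$ is a bounded Lipschitz function of $(g,h)$
with values in $X\cap V$.

{\it The contraction.} A function $u\in X$ solves \eqref{ibvp} if and only if
$w=u-v$ lies in $X_*$ and $Lw=\Pi\cN(v+w)$. By Proposition~\ref{prop:frozen}
this is equivalent to
$$
w=\Gamma w:=(L-\cA)^{-1}\big(\Pi\cN(v+w)-\cA w\big).
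$$
Note that $\cA w=\Pi\cA w$ for $w\in X_*$. By Propositions~\ref{prop:frozen}
and~\ref{prop:nonlin} we can fix $\delta=\delta(M)\leq1$ so that, for all small
$\eps$,
\be\label{half}
\big\|(L-\cA)^{-1}\Pi\big(\cN(u_1)-\cN(u_2)-\cA(u_1-u_2)\big)\big\|_X
\leq\tfrac12\|u_1-u_2\|_X
\ee
whenever $\|u_j-\varphi\|_X\leq\delta$. Thus $\Gamma$ has Lipschitz constant
$\frac12$ on the set
$$
D=\{w\in X_*:\|v+w-\varphi\|_X\leq\delta\},
$$
and it has at most one fixed point there. By \eqref{v} and
Proposition~\ref{prop:nonlin}, with $C_0\eps$ in the role of $\delta$, we have
$\|\Gamma0\|_X\leq C_1\eps$ for some $C_1=C_1(M)$. If
$(C_0+2C_1)\eps\leq\delta$, the ball $\|w\|_X\leq2C_1\eps$ of $X_*$ lies in $D$
and is mapped into itself. This gives the solution.

Let $u_j=v_j+w_j$, $j=1,2$, be the solutions for two sets of data. Then
$$
(L-\cA)(w_1-w_2)=\Pi\big(\cN(u_1)-\cN(u_2)-\cA(u_1-u_2)\big)+\Pi\cA(v_1-v_2).
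$$
By \eqref{half} it follows that $\|u_1-u_2\|_X\les_M\|v_1-v_2\|_X$.

{\it Regularity in $x$.} Since $w=\cR\Pi\cN(u)$, the bounds \eqref{holder} and
\eqref{duh} show that $u$ is a bounded Lipschitz function of the data with
values in $V$ as well. This completes the proof if $s<\frac32$. If $s>\frac32$,
apply (F1) with $\rho=s-1$. It shows that $u_{xx}=\cN(u)-iu_t$ is a bounded
Lipschitz function of the data with values in $C^0_tH^{s-2}_x$, and
Lemma~\ref{lem:elem}(ii) finishes the proof.
\end{proof}

We turn to parts i) and ii) of Theorem~\ref{thm:local}. Replace $g$ by $\cE g$,
and choose $M\geq1$, depending only on $M_0$, which bounds the norms of the
data. The equation is invariant under
$$
u\mapsto u_\mu(x,t)=\mu^{\frac12}u(\mu x,\mu^2t),\qquad 0<\mu\leq1.
$$
Let $(g_\mu,h_\mu)$ be the rescaled data, and let
$\widehat\varphi=\chi_{[-1,1]}\widehat{g_\mu}$. By Lemma~\ref{lem:elem}(i),
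\be\label{scaled}
\text{\eqref{phi} and \eqref{data} hold for $\varphi$, $g_\mu$, $h_\mu$ with }
\eps=CM\mu^{\frac12}.
\ee
Fix $\mu$ so that $CM\mu^{1/2}\leq\eps_1/2$. Proposition~\ref{prop:unit} and
scaling back give a solution in $Z^s_T$, $T=\mu^2$, whose norm is bounded in
terms of $M$. This is part i).

After rescaling, all compatible data within some distance $c(M)>0$ of $(g,h)$
satisfy \eqref{data} with the same $\varphi$ and with $\eps=\eps_1$. By part
iii), which is proved below, the solution does not depend on the choice of
$\varphi$. So Proposition~\ref{prop:unit} gives the Lipschitz bound for data at
distance at most $c(M)$. For the other pairs it follows from the bound on the
solutions. This is part ii).

\subsection{Uniqueness of solutions}
By translation and continuity in time, it suffices to show that two solutions
with the same data agree for small $t$. By scaling we may assume that they are
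defined on $I$. The spaces $Z^s_1$ decrease as $s$ increases, so we may also
assume that they lie in $Z^{s_0}_1$ with $\frac12<s_0<1$. From now on $s$ is a
fixed number in $(\frac12,s_0)$, and $\sigma$, $r$, $X$, $Y$ refer to this $s$.
In particular $Y_*=Y$. We put $r_0=\frac{2s_0+1}4\in(r,\frac34)$.

\begin{lemma}\label{lem:ux}
Every solution $u\in Z^{s_0}_1$ satisfies $u_x\in L^\infty_xH^\sigma_t$.
\end{lemma}

\begin{proof}
For a function $f$ of $t\in I$ let $f_n=\la f,\cos(\pi n\,\cdot)\ra$, $n\geq0$,
and let $\lambda_n=\la n\ra^{1/2}$. Then
$$
\|f\|_{H^\rho(I)}\approx\|\lambda_n^{2\rho}f_n\|_{\ell^2},\qquad
-\tfrac12<\rho\leq1.
$$
This follows by interpolation for $0\leq\rho\leq1$, and by duality and (F2) for
negative $\rho$. We have $u_{xx}=F-iu_t$, where $F=\cN(u)\in C^0_tH^{s-1}_x$
and $u_t\in C^0_xH^{r_0-1}_t$. As $r_0-1>-\frac12$, we may take cosine
coefficients in this identity. We find
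$$
(\partial_x-\lambda_n)(u_n'+\lambda_nu_n)=F_n+\Psi_n,\qquad
\Psi_n:=-i(u_t)_n-\lambda_n^2u_n,
$$
and $\sup_y\|\lambda_n^{2r_0-2}\Psi_n(y)\|_{\ell^2}<\infty$. Since $u_n$ is
bounded, the homogeneous solution $e^{\lambda_nx}$ is excluded, and
$$
u_n'(x)=-\lambda_nu_n(x)-\int_x^\infty e^{-\lambda_n(y-x)}F_n(y)dy
-\int_0^\infty e^{-\lambda_ny}\Psi_n(x+y)dy.
$$
The middle term is the pairing of $H^{s-1}$ with $H^{1-s}$. We multiply by
$\lambda_n^{2\sigma}$ and bound the three terms in $\ell^2$, uniformly in $x$.

The first is $O(\|u(x,\cdot)\|_{H^r})$. For the second, since $0<2-2s<1$,
$$
\|\chi_{(0,\infty)}e^{-\lambda_ny}\|_{H^{1-s}(\R)}^2\approx
\int\frac{\la\xi\ra^{2-2s}}{\lambda_n^2+\xi^2}d\xi
\les\lambda_n^{1-2s}=\lambda_n^{-4\sigma}.
$$
It is therefore $O(\|F\|_{L^2_tH^{s-1}_x})$. By Minkowski's inequality the
third is at most a constant times
$$
\int_0^\infty\sup_n\big(\lambda_n^\gamma e^{-\lambda_ny}\big)dy
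\les\int_0^\infty y^{-\gamma}e^{-y/2}dy,\qquad \gamma=1-2(r_0-r).
$$
This is finite because $0<\gamma<1$.
\end{proof}

Let $u\in Z^{s_0}_1$ be a solution. In the rest of this section the constants
may depend on $u$, but not on $\mu$ or $R$. By Lemma~\ref{lem:ux} and
Lemma~\ref{lem:elem}(i) we have $[u_\mu]\les\mu^{1/2}$. For small $\mu$, take
$\varphi$ as in \eqref{scaled}, and let $v$ be the solution of $Lv=0$ with data
$(g_\mu,h_\mu)$ constructed in the proof of Proposition~\ref{prop:unit}. By
\eqref{v}, the difference $w=u_\mu-v$ satisfies $[w]\les\mu^{1/2}$. It vanishes
at $t=0$ and at $x=0$. We still have to control it in $L^2_xA$.

Since $w\in L^\infty_xA$, the function
$$
m(R)=\|w\|_{L^2((0,R);A)},\qquad R\geq0,
$$
is finite and continuous, and $m(0)=0$. Let $\zeta_R(x)=\zeta(x-R)$, where
$\zeta$ is smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on
$[1,\infty)$. Then $\zeta_Rw\in X_*$ and
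$$
L(\zeta_Rw)=\zeta_R\cN(u_\mu)+2\zeta_R'w_x+\zeta_R''w.
$$
The last two terms have norm $O([w])$ in $Y$. For the first we use
\eqref{holder} on $(0,R+1)$, together with
$$
\|u_\mu\|_{L^2((0,R+1);A)}\leq\|v\|_X+m(R)+C[w]\les1+m(R).
$$
Proposition~\ref{prop:lin} now gives
$$
m(R)\leq\|\zeta_Rw\|_X\leq C\mu^{\frac12}(1+m(R))^2\qquad\text{for all }R\geq0.
$$
If $C\mu^{1/2}<\frac14$, then $m$ cannot take the value $1$. By continuity
$m<1$, and hence $m(R)\leq4C\mu^{1/2}$ for all $R$. We conclude that
$u_\mu\in X$ and $\|u_\mu-\varphi\|_X\les\mu^{1/2}$.

Apply this to two solutions with the same data. For small $\mu$ both rescaled
solutions lie within distance $\delta$ of the same $\varphi$, and
$\eps\leq\eps_1$ in \eqref{scaled}. They are equal by
Proposition~\ref{prop:unit}. Thus the original solutions agree on $[0,\mu^2]$,
and the proof of Theorem~\ref{thm:local} is complete. \qed

\section{Appendix}

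We prove here the two elementary lemmas used above.

\begin{lemma}\label{lem:dyadic}
Suppose that $f=\sum_Nf_N$ on $I$, and let
$\kappa_N=\|f_N\|_{L^\infty}+N^{-2}\|f_N'\|_{L^\infty}$. Then
$\|f\|_A^2\les\sum_NN^{4\sigma}\kappa_N^2$. In particular $H^r(I)\subset A$.
\end{lemma}

\begin{proof}
The bound for $\|f\|_{L^\infty}$ is the Cauchy--Schwarz inequality. Since
$\|\Delta_\theta f_N\|_{L^\infty}\leq2\min(1,\theta N^2)\kappa_N$, we have
$$
\theta^{-\sigma}\|\Delta_\theta f\|_{L^\infty}\leq2\sum_N
\min\big((\theta N^2)^{-\sigma},(\theta N^2)^{1-\sigma}\big)
N^{2\sigma}\kappa_N.
$$
As $0<\sigma<1$, the minimum has bounded sums in $N$ and bounded integrals with
respect to $d\theta/\theta$. Schur's test gives the first claim. For
$f\in H^r(\R)$, let $\widehat f_N$ be the restriction of $\widehat f$ to
$N^2\leq\la\tau\ra<4N^2$. Then $\kappa_N\les N\|f_N\|_{L^2}$, and the second
claim follows because $4\sigma+2=4r$.
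\end{proof}

\begin{lemma}\label{lem:elem}
(i) Let $0<\mu\leq1$, $g_\mu=\mu^{1/2}g(\mu\,\cdot)$ and
$\widehat\varphi=\chi_{[-1,1]}\widehat{g_\mu}$. Then
$\|\varphi\|_{L^2}\leq\|g\|_{L^2}$ and
$$
\|\varphi\|_{L^\infty}+\|\varphi'\|_{H^4}+\|g_\mu-\varphi\|_{H^s}
\les\mu^{\frac12}\|g\|_{H^s(\R)}.
$$
Moreover,
$$
\|h(\mu^2\cdot)\|_{H^r(I)}\les\|h\|_{H^r(I)},\qquad
\|h(\mu^2\cdot)\|_{H^\sigma(I)}\les\mu^{-1}\|h\|_{H^\sigma(I)}.
$$
(ii) If $s>\frac32$, then
$\|f\|_{H^s(\R^+)}\les\|f\|_{H^{s-1}(\R^+)}+\|f''\|_{H^{s-2}(\R^+)}$.
\end{lemma}

\begin{proof}
(i) The bounds for $g$ follow from
$$
\|\widehat{g_\mu}\|_{L^1}=\mu^{\frac12}\|\widehat g\|_{L^1},\qquad
\||\xi|^\rho\widehat{g_\mu}\|_{L^2}=\mu^\rho\||\xi|^\rho\widehat g\|_{L^2},
\quad\rho=0,\tfrac12,s.
$$
Extend $h$ to $\R$. The bound in $H^\sigma$ is a change of variables. For the
bound in $H^r$, split $h(\mu^2\cdot)$ at frequency $1$. The low part and its
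derivatives are bounded by $\|\widehat h\|_{L^1}\les\|h\|_{H^r}$. The high part
has norm $O(\mu^{2r-1}\|h\|_{H^r})$ in $H^r(\R)$.

(ii) Let $\Phi\in H^{s-2}(\R)$ be an extension of $f-f''$ of comparable norm.
On $\R^+$ the function $f-(1-\partial_x^2)^{-1}\Phi$ is a multiple of $e^{-x}$,
and the coefficient is controlled by $\|f\|_{L^2}+\|\Phi\|_{H^{s-2}}$.
\end{proof}

\end{document}
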